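\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=24truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz}
\usepackage[colorlinks=true]{hyperref}

\setlist{nosep}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
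\newcommand{\cM}{\mathscr{M}}
\newcommand{\Germ}{\operatorname{Germ}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cod}{\operatorname{cod}}
\DeclareMathOperator*{\Colim}{Colim}

\title{Large presentability ranks need not be successors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{accessible category, presentability rank, weakly inaccessible cardinal}
\subjclass[2020]{18C35, 03C48, 03E35}

\begin{document}
\begin{abstract}
We settle the problem, left open by Lieberman, Rosick\'y and Vasey, of whether all sufficiently large presentability ranks in an accessible category are successor cardinals.
We prove that this statement is equivalent to a condition on cardinal arithmetic and, relative to large cardinals, independent of ZFC.
It can fail for an $\aleph_1$-accessible category, while it always holds for accessible categories with products.
\end{abstract}

\maketitle

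\section{Introduction}
Accessible categories come with an intrinsic way of measuring their objects.
For a regular cardinal $\kappa$, an object $A$ of a category $\cK$ is \textit{$\kappa$-presentable} if $\cK(A,-)$ preserves $\kappa$-directed colimits.
The category is \textit{$\kappa$-accessible} if it has such colimits and a set of $\kappa$-presentable objects of which every object is a $\kappa$-directed colimit \cite{MP89,AR94}.
In an accessible category, each object is $\kappa$-presentable for some regular $\kappa$, and the least such $\kappa$ is its \textit{presentability rank}.

In familiar cases, a large rank is the successor of a classical invariant: the cardinality of a set, the density of a complete metric space, or the dimension of a Hilbert space.
For this reason, the predecessor of the rank is called the \textit{internal size}, and it replaces cardinality in the model theory of accessible categories \cite{BR12,LRV19,Vas19}.
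However, the definition of rank only guarantees a regular cardinal.
An uncountable rank has no predecessor precisely when it is \textit{weakly inaccessible}, that is, both regular and a limit cardinal.

Any single weakly inaccessible $\lambda$ occurs as a rank for a trivial reason.
Take disjoint chains, one of each infinite regular length below $\lambda$, and adjoin a common top element.
This poset is an accessible category, and its top has rank $\lambda$.
Here the category depends on $\lambda$.
The real problem concerns the large objects of a fixed category.
\begin{question*}[{\cite[Section~1]{LRV19}, \cite[Section~1]{LRV20}}]
In every accessible category, are all sufficiently large presentability ranks successor cardinals?
\end{question*}

Beke and Rosick\'y proved that the answer is yes under the generalized continuum hypothesis \cite[Remark~2.3(5)]{BR12}.
Lieberman, Rosick\'y and Vasey weakened this assumption.
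Call a cardinal $\lambda$ \textit{$\mu$-closed} if $\theta^{<\mu}<\lambda$ for all $\theta<\lambda$.
They showed that a $\mu$-closed weakly inaccessible cardinal above $\mu$ is never a rank in a $\mu$-accessible category \cite[Corollary~3.11]{LRV19}.
In particular, the answer is yes if the singular cardinal hypothesis (SCH) holds above some cardinal.

Conditions on the category can replace these assumptions.
In ZFC, large ranks are successors if the category has directed colimits \cite[Lemma~4.2]{BR12}, or if it has wide pullbacks and all its morphisms are monic \cite[Corollary~5.5]{LRV19}.
Both cases are covered by the result of \cite{LRV20} on \textit{well accessible} categories, which are those that are $\kappa$-accessible for all sufficiently large regular $\kappa$.
The authors of \cite{LRV19,LRV20} record that they know neither a counterexample in general nor a proof in ZFC.

We show that their arithmetical condition is also necessary, and that it can fail.
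\begin{theorem*}\leavevmode
\begin{enumerate}
\item The question has a positive answer if and only if, for every regular $\mu$, all sufficiently large weakly inaccessible cardinals are $\mu$-closed.
\item Assume the consistency of ZFC with a supercompact cardinal and an inaccessible cardinal above it.
Then it is consistent with ZFC that some $\aleph_1$-accessible category has objects of arbitrarily large weakly inaccessible rank.
\end{enumerate}
\end{theorem*}\noindent
Together with the result of Beke and Rosick\'y, this makes the question independent of ZFC.
Part (i) is proved in Section~\ref{sec:counter} and part (ii) in Section~\ref{sec:countable}.
The index $\aleph_1$ is optimal, because finitely accessible categories have directed colimits.
Our examples have pullbacks and only monic morphisms, so wide pullbacks cannot be replaced by pullbacks in the result quoted above.
In Section~\ref{sec:products}, we give a positive answer in ZFC for accessible categories with products, which need not be well accessible.

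Our chains of substructures are modelled on those in Kawase's proof that a cocompletion under sifted colimits need not be finitely accessible \cite{Kaw26}.
He attaches an object $P_S$ to each infinite $S\subseteq\mathbb N$ and presents $P_{\mathbb N}$ as the colimit of two ``orthogonal'' chains, one filling in the odd numbers and the other the even numbers.
His objects detect containment in $S$ up to finite error, and this yields a single finite bound that controls presentability \cite[Lemma~2.7 and Proposition~2.8]{Kaw26}.
Where he has two blocks of numbers, we have one block for each large regular $\kappa<\lambda$.
The resulting orthogonal chains have a common colimit, whose rank must be at least $\lambda$.
Containment up to finite error then shows that only finitely many blocks can be incomplete at once (Lemma~\ref{lem:key}), which keeps the rank from exceeding $\lambda$.
A similar use of finite supports to reach a weakly inaccessible bound goes back to the work of Erd\H os and Tarski on disjoint families \cite{ET43}.

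\section{Counterexamples}\label{sec:counter}
Throughout this section, $\mu$ is an uncountable regular cardinal.
We write $X^{<\mu}$ for the set of sequences in $X$ of length less than $\mu$.
The regularity of $\mu$ gives $(\theta^{<\mu})^{<\mu}=\theta^{<\mu}$ for every infinite cardinal $\theta$.

For a set $E$, let $\Germ(E)$ be the quotient of $E^\omega$ that identifies two sequences when they differ in only finitely many places.
The class $[t]$ of a sequence $t$ is its \textit{germ}.
The functor $\Germ$ preserves injections, so we regard $\Germ(D)$ as a subset of $\Germ(E)$ whenever $D\subseteq E$.
For $t\in E^\omega$, we then have
\begin{equation}\label{eq:germ}
[t]\in\Germ(D)\iff t(n)\in D\text{ for all but finitely many }n.
\end{equation}

\begin{construction}[The category $\cK_\mu$]
The category $\cK_\mu$ consists of the following data.
\begin{description}[labelindent=1em]
\item[Object] A triple $(X,E,\gamma)$ of two sets $X,E$ and a map $\gamma\colon X^{<\mu}\to\Germ(E)$.
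\item[Morphism] A morphism $(X,E,\gamma)\to(X',E',\gamma')$ is a pair of injections $f\colon X\to X'$ and $g\colon E\to E'$ such that
\[
\Germ(g)(\gamma(x))=\gamma'(f\circ x)\qquad(x\in X^{<\mu}).
\]
\item[Composition] Pairs are composed componentwise.
\end{description}
All morphisms are monic.
The \textit{cardinality} of $(X,E,\gamma)$ is $|X|+|E|$.
\end{construction}

\begin{notation}[Substructures]
A \textit{substructure} of $(X,E,\gamma)$ is a pair of subsets $Y\subseteq X$ and $D\subseteq E$ with $\gamma[Y^{<\mu}]\subseteq\Germ(D)$.
We view it as an object by restricting $\gamma$.
Every morphism is an isomorphism onto a substructure of its codomain.
A morphism $(f,g)$ factors through a substructure $(Y,D)$ exactly when $f$ takes values in $Y$ and $g$ takes values in $D$.
\end{notation}

\begin{lemma}\label{lem:basic}
Put $\sigma=\mu^{<\mu}$.
\begin{enumerate}
\item $\cK_\mu$ has $\mu$-directed colimits.
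A cocone on a $\mu$-directed diagram is a colimit if and only if it is jointly surjective in both components.
\item Let $\kappa\ge\mu$ be regular.
An object $A$ is $\kappa$-presentable if and only if, whenever $B$ is the union of a $\kappa$-directed family of substructures, every morphism $A\to B$ factors through a member of the family.
In particular, objects of cardinality less than $\kappa$ are $\kappa$-presentable.
\item $\cK_\mu$ is $\sigma^+$-accessible and has pullbacks.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given a $\mu$-directed diagram $(X_i,E_i,\gamma_i)_i$, form the colimits $X$ and $E$ of the two diagrams of sets.
The coprojections are injective.
Each $x\in X^{<\mu}$ comes from some $X_i^{<\mu}$, so the maps $\gamma_i$ induce a unique map $\gamma\colon X^{<\mu}\to\Germ(E)$ making the coprojections morphisms.
Any other cocone induces unique maps out of $X$ and $E$.
They are injective and compatible with $\gamma$, since each instance of these conditions can be checked at a single stage.
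Thus $(X,E,\gamma)$ is the colimit.
The second assertion follows because a morphism with bijective components is invertible.

(ii) This follows from (i).
The uniqueness requirement in the definition of presentability is automatic, as the coprojections are monic.

(iii) Take an object $(X,E,\gamma)$ and subsets $Y\subseteq X$ and $D\subseteq E$ of cardinality at most $\sigma$.
For each $y\in Y^{<\mu}$, add to $D$ the terms of one representative of $\gamma(y)$.
Since $\sigma^{<\mu}=\sigma$, the result is a substructure of cardinality at most $\sigma$.
Such substructures therefore form a $\sigma^+$-directed family whose union is the given object.
They are $\sigma^+$-presentable by (ii), and there is only a set of objects of cardinality at most $\sigma$ up to isomorphism.

Finally, \eqref{eq:germ} gives $\Germ(D)\cap\Germ(D')=\Germ(D\cap D')$.
Hence the intersection of two substructures is a substructure, and it is their pullback.
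\end{proof}

Now let $\lambda>\mu$ be a weakly inaccessible cardinal that is not $\mu$-closed.
We choose an infinite set $X$ with
\[
|X|<\lambda\le|X|^{<\mu}.
\]

\begin{construction}[The object $P$]\label{con:P}
Let $\Lambda$ be the set of regular cardinals $\kappa$ with $\mu\le\kappa<\lambda$.
It is unbounded in $\lambda$.
Put
\[
E_\kappa=\{\kappa\}\times\kappa\quad(\kappa\in\Lambda),
\qquad
E=\bigcup_{\kappa\in\Lambda}E_\kappa.
\]
We call the sets $E_\kappa$ \textit{blocks}.
A \textit{transversal} is a sequence $t\in E^\omega$ whose terms lie in pairwise distinct blocks.
The set $T$ of transversals is non-empty, and
\[
|T|\le\lambda^{\aleph_0}\le\bigl(|X|^{<\mu}\bigr)^{\aleph_0}=|X|^{<\mu}.
\]
Choose any surjection $\tau\colon X^{<\mu}\to T$, and define
\[
P=(X,E,\gamma),\qquad\gamma(x)=[\tau(x)].
\]
\end{construction}

Both bounds on the rank of $P$ come from the next lemma.
\begin{lemma}\label{lem:key}
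For $S\subseteq E$, the pair $(X,S)$ is a substructure of $P$ if and only if there is a finite set $H\subseteq\Lambda$ such that $E\setminus S\subseteq\bigcup_{\kappa\in H}E_\kappa$.
\end{lemma}
\begin{proof}
By \eqref{eq:germ} and the surjectivity of $\tau$, the pair $(X,S)$ is a substructure exactly when each transversal has only finitely many terms outside $S$.
If $H$ exists, then each transversal has at most $|H|$ such terms.
Otherwise, $E\setminus S$ meets infinitely many blocks, and there is a transversal with all its terms in $E\setminus S$.
\end{proof}

\begin{notation}[The objects $P_S$]
When $S$ satisfies the conditions of Lemma~\ref{lem:key}, we write $P_S$ for the substructure $(X,S)$.
Thus $P_E=P$.
\end{notation}

\begin{proposition}\label{prop:lower}
The object $P$ is not $\kappa$-presentable for any regular $\kappa<\lambda$.
\end{proposition}
\begin{proof}
Since $\kappa$-presentability passes to larger regular cardinals, we may assume $\kappa\in\Lambda$.
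For $\alpha<\kappa$, put
\[
U_{\kappa,\alpha}=E\setminus\{(\kappa,\beta)\mid\alpha\le\beta<\kappa\};
\]
see Figure~\ref{fig:blocks}.
By Lemma~\ref{lem:key}, these sets define a chain $(P_{U_{\kappa,\alpha}})_{\alpha<\kappa}$ of proper substructures of $P$.
The chain is $\kappa$-directed and its union is $P$, but the identity of $P$ factors through none of its members.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.65cm,font=\small]
\fill[black!20] (3,1.5) rectangle (3.7,3.2);
\foreach \x/\h in {0/1.5,1.5/2.3,3/3.2,4.5/4,6/4.8}
  {\draw (\x,0) rectangle (\x+0.7,\h);}
\draw (3,1.5)--(3.7,1.5);
\node[left] at (3,1.5) {$\alpha$};
\node[below] at (0.35,0) {$E_\mu$};
\node[below] at (3.35,0) {$E_\kappa$};
\draw[dashed] (0.35,0.6)--(1.85,1.9)--(3.35,2.6)--(4.85,1.2)--(6.35,3.4)--(7.5,2.8);
\foreach \x/\y in {0.35/0.6,1.85/1.9,3.35/2.6,4.85/1.2,6.35/3.4}
  {\fill (\x,\y) circle (1.8pt);}
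\node[right] at (7.5,2.8) {$t$};
\node at (7.5,1) {$\cdots$};
\end{tikzpicture}
\caption{Removing the shaded tail leaves $U_{\kappa,\alpha}$. A transversal $t$ loses at most one term, so its germ survives.}
\label{fig:blocks}
\end{figure}

\begin{proposition}\label{prop:upper}
The object $P$ is $\lambda$-presentable.
\end{proposition}
\begin{proof}
Let $B$ be the union of a $\lambda$-directed family of substructures $(Y_i,D_i)_{i\in I}$, let $\delta$ be its structure map, and let $(f,g)\colon P\to B$ be a morphism.
Since $|X|<\lambda$, there is $i\in I$ with $f[X]\subseteq Y_i$.
Put $S=g^{-1}[D_i]$.
For every $x\in X^{<\mu}$, we have
\[
[g\circ\tau(x)]=\delta(f\circ x)\in\Germ(D_i).
\]
By \eqref{eq:germ}, it follows that $\gamma(x)\in\Germ(S)$.
Hence $(X,S)$ is a substructure of $P$.
By Lemma~\ref{lem:key}, the set $E\setminus S$ is covered by finitely many blocks, so $|E\setminus S|<\lambda$.
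We can therefore find $j\ge i$ with $g[E\setminus S]\subseteq D_j$.
Then $(f,g)$ factors through $(Y_j,D_j)$, as required by Lemma~\ref{lem:basic}(ii).
\end{proof}

For the converse direction, we use the following known result.
\begin{fact}[{\cite[Corollary~3.11]{LRV19}}]\label{fact:LRV}
Let $\kappa\le\nu<\lambda$ be regular cardinals, and let $\cK$ be a $\nu$-accessible category with $\kappa$-directed colimits.
If $\lambda$ is weakly inaccessible and $\kappa$-closed, then no object of $\cK$ has presentability rank $\lambda$.
\end{fact}

\begin{theorem}\label{thm:exact}
Let $\lambda>\mu$ be any weakly inaccessible cardinal.
Then $\cK_\mu$ has an object of presentability rank $\lambda$ if and only if $\lambda$ is not $\mu$-closed.
\end{theorem}
\begin{proof}
If $\lambda$ is not $\mu$-closed, then $P$ has rank $\lambda$ by Propositions~\ref{prop:lower} and~\ref{prop:upper}.
If $\lambda$ is $\mu$-closed, then $\mu^{<\mu}<\lambda$.
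As $\lambda$ is a limit cardinal, we also have $(\mu^{<\mu})^+<\lambda$.
By Lemma~\ref{lem:basic}, we can apply Fact~\ref{fact:LRV} with $\kappa=\mu$ and $\nu=(\mu^{<\mu})^+$.
\end{proof}

\begin{corollary}\label{cor:equiv}
The following statements are equivalent in ZFC.
\begin{enumerate}
\item In every accessible category, all sufficiently large presentability ranks are successors.
\item The same holds in every accessible category that has pullbacks and only monic morphisms.
\item For every regular $\kappa$, all sufficiently large weakly inaccessible cardinals are $\kappa$-closed.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (ii) is a special case of (i), and (iii) implies (i) by Fact~\ref{fact:LRV} with $\nu=\kappa$.
Assume (ii).
For uncountable $\kappa$, applying it to $\cK_\kappa$ gives (iii) by Theorem~\ref{thm:exact}.
For $\kappa=\aleph_0$, statement (iii) holds trivially.
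\end{proof}

\section{A countably accessible counterexample}\label{sec:countable}
We now produce a model of ZFC in which the statements of Corollary~\ref{cor:equiv} fail.
To obtain the index $\aleph_1$, we pass to a subcategory of $\cK_{\aleph_1}$ and choose the surjection $\tau$ with more care.

\begin{construction}[The category $\cC$]
Let $\cC$ be the full subcategory of $\cK_{\aleph_1}$ on the objects $(X,E,\gamma)$ with the following property: for every countable $Y\subseteq X$, there is a countable $D\subseteq E$ such that $(Y,D)$ is a substructure.
\end{construction}

\begin{lemma}\label{lem:C}
The category $\cC$ is closed in $\cK_{\aleph_1}$ under substructures and $\aleph_1$-directed colimits.
It is $\aleph_1$-accessible and has pullbacks.
\end{lemma}
\begin{proof}
Substructures are closed under binary intersections, so $\cC$ is closed under substructures and hence under pullbacks.
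In an $\aleph_1$-directed union, any countable $Y$ lies in one stage, which supplies the required $D$.
Thus $\cC$ is closed under $\aleph_1$-directed colimits.

By definition, every object of $\cC$ is the $\aleph_1$-directed union of its countable substructures.
Countable objects belong to $\cC$ and form a set up to isomorphism.
They are $\aleph_1$-presentable by Lemma~\ref{lem:basic}(ii).
\end{proof}

The next notion is the version for sequences of the sparse families of \cite{KMS14}.
\begin{definition}
A subset $F\subseteq X^\omega$ is \textit{sparse} if $F\cap Y^\omega$ is countable for every countable $Y\subseteq X$.
\end{definition}

\begin{proposition}\label{prop:sparse}
Let $\lambda$ be weakly inaccessible.
Suppose that there are an infinite set $X$ with $|X|<\lambda$ and a sparse subset of $X^\omega$ of cardinality $\lambda$.
Then $\cC$ has an object of presentability rank $\lambda$.
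\end{proposition}
\begin{proof}
We have $\lambda\le|X|^{\aleph_0}$, so Construction~\ref{con:P} applies with $\mu=\aleph_1$.
Since $|E|=\lambda$, we can enumerate the sparse set without repetition as $\{x_e\mid e\in E\}$.
For $t\in T$, let $x_t\in X^{\omega\cdot\omega}$ be the concatenation of $x_{t(0)},x_{t(1)},\dots$.
The map $t\mapsto x_t$ is injective.
Fix $t_*\in T$, and define the surjection $\tau\colon X^{<\omega_1}\to T$ by
\[
\tau(x)=
\begin{cases}
t&\text{if $x=x_t$ with $t\in T$;}\\
t_*&\text{otherwise.}
\end{cases}
\]
For a countable $Y\subseteq X$, the set
\[
D=\{e\in E\mid x_e\in Y^\omega\}\cup\{t_*(n)\mid n<\omega\}
\]
is countable by sparseness, and $\tau$ maps $Y^{<\omega_1}$ into $D^\omega$.
Hence the resulting object $P$ belongs to $\cC$.

By Lemma~\ref{lem:C} and Proposition~\ref{prop:upper}, the object $P$ is $\lambda$-presentable in $\cC$.
The chains in the proof of Proposition~\ref{prop:lower} lie in $\cC$ and have colimit $P$ there.
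Its rank in $\cC$ is therefore exactly $\lambda$.
\end{proof}

Sparse sets are supplied by Prikry forcing with a normal measure on a cardinal $\theta$; see \cite[Section~1]{Git10}.
This forcing preserves cardinals and adds an increasing sequence $(\theta_n)_{n<\omega}$ cofinal in $\theta$.
Each condition has a finite \textit{stem}, and conditions with the same stem are compatible, so the forcing has the $\theta^+$-chain condition.
The stems of conditions in the generic filter are initial segments of $(\theta_n)_n$.
The following observation is probably familiar to set theorists.

\begin{lemma}\label{lem:prikry}
Let $\theta$ be measurable in a model $M$ of ZFC, and let $N$ be a Prikry extension of $M$ at $\theta$.
Then, in $N$, there are a set $X$ of cardinality $\theta$ and a sparse subset of $X^\omega$ of cardinality $(2^\theta)^M$.
\end{lemma}
\begin{proof}
Let $X$ be the set of bounded subsets of $\theta$ in $M$.
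It has cardinality $\theta$, since $\theta$ is inaccessible in $M$.
For $a\in\mathcal P(\theta)^M$, put
\[
x_a=(a\cap\theta_n)_{n<\omega}\in X^\omega.
\]
The map $a\mapsto x_a$ is injective.
We claim that its image is sparse.

Suppose not.
Then $N$ contains a countable $Y\subseteq X$ and an injection $h\colon\omega_1\to\mathcal P(\theta)^M$ such that $x_{h(\xi)}\in Y^\omega$ for all $\xi$.
Take a name $\dot h$ for $h$ that is forced to be a function on $\omega_1$.
For each stem $s$, define in $M$ the set
\[
I_s=\{a\subseteq\theta\mid\text{for some $\xi<\omega_1$, a condition with stem $s$ forces $\dot h(\check\xi)=\check a$}\}.
\]
Conditions with stem $s$ are compatible, so each $\xi$ contributes at most one $a$.
Thus $|I_s|\le\aleph_1$ in $M$.
Every value of $h$ belongs to $I_s$ for some finite initial segment $s$ of $(\theta_n)_n$.
Hence one of these countably many sets $I_s$ contains uncountably many values of $h$.

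In $M$, the cardinal $\theta$ is regular and greater than $|I_s|$.
So there is $\delta<\theta$ such that $a\mapsto a\cap\delta$ is injective on $I_s$.
Choose $n$ with $\theta_n\ge\delta$.
Then there are uncountably many distinct sets $h(\xi)\cap\theta_n$, and all of them belong to $Y$.
This is a contradiction.
\end{proof}

To apply the lemma at unboundedly many cardinals, we use Magidor's iteration of Prikry forcings.
We need it only for a discrete set of measurable cardinals.
\begin{fact}[{\cite{Mag76}; see also \cite[Section~6.1]{Git10}}]\label{fact:magidor}
Let $\kappa$ be measurable.
Let $\Delta\subseteq\kappa$ be an unbounded set of measurable cardinals such that $\Delta\cap\theta$ is bounded in $\theta$ for each $\theta\in\Delta$.
Let $V[G]$ be an extension by the Magidor iteration of Prikry forcings at the members of $\Delta$.
Then $\kappa$ is measurable in $V[G]$.
Moreover, for each $\theta\in\Delta$, there are intermediate models $V\subseteq M_\theta\subseteq N_\theta\subseteq V[G]$ such that:
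\begin{enumerate}
\item $M_\theta$ is an extension of $V$ by a forcing of cardinality less than $\theta$, and $\theta$ is measurable in $M_\theta$;
\item $N_\theta$ is a Prikry extension of $M_\theta$ at $\theta$;
\item $N_\theta$ and $V[G]$ have the same bounded subsets of the least member of $\Delta$ above $\theta$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{thm:con}
Suppose that ZFC is consistent with the existence of a supercompact cardinal and an inaccessible cardinal above it.
Then it is consistent with ZFC that the $\aleph_1$-accessible category $\cC$ has objects of arbitrarily large weakly inaccessible presentability rank.
\end{theorem}
\begin{proof}
Let $\kappa$ be supercompact and let $\rho>\kappa$ be inaccessible.
By Laver's theorem \cite{Lav78}, a forcing of cardinality $\kappa$ makes the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing.
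After this preparation, add $\rho$ Cohen subsets of $\kappa$.
The latter forcing is $\kappa$-directed closed and has the $\kappa^+$-chain condition.
In the resulting model, which we call $V$, the cardinal $\kappa$ is supercompact and $2^\kappa=\rho$ is weakly inaccessible.

Take an elementary embedding of $V$, with critical point $\kappa$, into a transitive class closed under $\rho$-sequences.
That class also satisfies that $\kappa$ is measurable and $2^\kappa$ is weakly inaccessible.
By reflection, there are unboundedly many measurable $\theta<\kappa$ for which
\[
\lambda_\theta=(2^\theta)^V
\]
is weakly inaccessible.
Remove from the set of these $\theta$ its limit points, and call the remaining set $\Delta$.
Let $V[G]$ be as in Fact~\ref{fact:magidor}.

Fix $\theta\in\Delta$.
Both steps of $V\subseteq M_\theta\subseteq N_\theta$ have the $\theta^+$-chain condition, so $\lambda_\theta$ is weakly inaccessible in $N_\theta$.
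Since $(2^\theta)^{M_\theta}\ge\lambda_\theta$, Lemma~\ref{lem:prikry} gives in $N_\theta$ a sparse set $F_\theta$ of cardinality $\lambda_\theta$.
After transport along a bijection, it consists of $\omega$-sequences in $\theta$.

The next member of $\Delta$ is inaccessible in $V$ and thus exceeds $\lambda_\theta$.
By Fact~\ref{fact:magidor}(iii), the models $N_\theta$ and $V[G]$ have the same subsets of $\lambda_\theta$.
Consequently, $\lambda_\theta$ is still weakly inaccessible in $V[G]$.
Moreover, every countable subset of $\theta$ in $V[G]$ belongs to $N_\theta$ and is countable there, so $F_\theta$ is still sparse.

As $\kappa$ is inaccessible in $V[G]$, the sets of rank below $\kappa$ in $V[G]$ form a model of ZFC.
In that model, the cardinals $\lambda_\theta$ for $\theta\in\Delta$ are unbounded, and each satisfies the hypothesis of Proposition~\ref{prop:sparse}.
\end{proof}

\begin{remark}
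Some large cardinal assumption is necessary.
The conclusion of Theorem~\ref{thm:con} implies the failure of SCH by \cite{LRV19}, and this has large cardinal strength by Jensen's covering theorem \cite[Chapter~18]{Jec03}.
On the other hand, unboundedly many failures of SCH do not suffice for a counterexample.
Relative to large cardinals, it is consistent that $2^\theta=\theta^{++}$ for every infinite $\theta$; see \cite{Mer07}.
Then SCH fails at every singular strong limit cardinal, while statement (iii) of Corollary~\ref{cor:equiv} holds.
\end{remark}

\section{The case of categories with products}\label{sec:products}
Pullbacks do not exclude limit ranks, as we have seen.
Products do, with no assumption on cardinal arithmetic.

Let $\cK$ be an accessible category with small products.
By \cite[4.8 and 4.11]{AR94}, we may assume that $\cK$ is a small-injectivity class in a locally presentable category $\cL$.
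This means that $\cK$ is the full subcategory of objects injective with respect to some set $\cM$ of morphisms.
Choose a regular cardinal $\nu$ such that $\cL$ is locally $\nu$-presentable and the morphisms in $\cM$ have $\nu$-presentable domains.
Then $\cK$ is closed in $\cL$ under $\nu$-directed colimits.
We recall the following form of the small object argument.

\begin{lemma}\label{lem:soa}
There are a functor $R\colon\cL\to\cK$ preserving $\nu$-directed colimits and natural morphisms $\eta_A\colon A\to RA$ such that every morphism from $A$ to an object of $\cK$ factors through $\eta_A$.
\end{lemma}
\begin{proof}
Let $R_1A$ be the pushout of the canonical span
\[
A\longleftarrow\coprod_{m\in\cM}\cL(\dom m,A)\cdot\dom m
\longrightarrow\coprod_{m\in\cM}\cL(\dom m,A)\cdot\cod m,
\]
where the dot denotes a copower.
As functors of $A$, all three terms preserve $\nu$-directed colimits, and hence so does $R_1$.
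Iterate $A\to R_1A$ for $\nu$ steps, taking colimits at limit stages, and call the result $\eta_A\colon A\to RA$.
The functor $R$ again preserves $\nu$-directed colimits.
Any morphism $\dom m\to RA$ factors through some stage and extends along $m$ at the next one, so $RA\in\cK$.
A morphism from $A$ to an $\cM$-injective object extends through all stages by transfinite recursion.
\end{proof}

\begin{theorem}\label{thm:products}
In an accessible category with small products, all sufficiently large presentability ranks are successors.
\end{theorem}
\begin{proof}
Keep the notation above.
Let $\lambda>\nu$ be weakly inaccessible, and let $K$ be $\lambda$-presentable in $\cK$.
We show that $K$ is $\kappa$-presentable for some regular $\kappa<\lambda$.

Since $\cL$ is locally $\lambda$-presentable, $K$ is a $\lambda$-directed colimit in $\cL$ of $\lambda$-presentable objects $A_i$.
Write $a_i\colon A_i\to K$ for the coprojections and $a_{ij}\colon A_i\to A_j$ for the transition morphisms.
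By Fact~\ref{fact:LRV} with $\kappa=\aleph_0$, each $A_i$ has rank less than $\lambda$ in $\cL$.

We first find an index $i$ with the following property:
\begin{equation}\label{eq:epi}
\text{for $N\in\cK$ and $f,g\colon K\to N$,}\qquad fa_i=ga_i\implies f=g.
\end{equation}
Let $u_i,v_i\colon K\to Q_i$ be the cokernel pair of $a_i$ in $\cL$.
Since colimits commute with colimits, $\Colim_iQ_i\cong K$, and both $u_i$ and $v_i$ become the identity in this colimit.
It follows that $\Colim_iRQ_i\cong RK$ in $\cK$, and both $\eta_{Q_i}u_i$ and $\eta_{Q_i}v_i$ become $\eta_K$.
By the $\lambda$-presentability of $K$ and the naturality of $\eta$, we have $\eta_{Q_i}u_i=\eta_{Q_i}v_i$ for some $i$.
If $fa_i=ga_i$, then $f$ and $g$ induce a morphism $Q_i\to N$.
This morphism factors through $\eta_{Q_i}$, which proves \eqref{eq:epi}.

Next, since $RK\cong\Colim_jRA_j$ in $\cK$, there are $j\ge i$ and $s\colon K\to RA_j$ with $R(a_j)s=\eta_K$.
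The two morphisms $sa_i$ and $\eta_{A_j}a_{ij}$ from $A_i$ to $RA_j$ have the same composite with $R(a_j)$.
As $A_i$ is $\lambda$-presentable in $\cL$, we may increase $j$, composing $s$ with the transition morphism, so that
\[
sa_i=\eta_{A_j}a_{ij}.
\]
Given $N\in\cK$ and $h\colon A_j\to N$, choose $\bar h\colon RA_j\to N$ with $\bar h\eta_{A_j}=h$, and put $r_N(h)=\bar hs$.
Then
\[
r_N(h)\,a_i=h\,a_{ij}.
\]
By \eqref{eq:epi}, this equation determines $r_N(h)$ uniquely.
Hence $r_N\colon\cL(A_j,N)\to\cK(K,N)$ is natural in $N$, and $r_N(fa_j)=f$ for every $f\colon K\to N$.

Thus $\cK(K,-)$ is a retract of the restriction of $\cL(A_j,-)$ to $\cK$.
Let $\kappa<\lambda$ be the maximum of $\nu$ and the rank of $A_j$ in $\cL$.
The restriction preserves $\kappa$-directed colimits, and therefore so does its retract.
\end{proof}

\begin{example}
Theorem~\ref{thm:products} covers categories that are not well accessible.
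We use a variant of the standard example recalled in \cite[Section~2]{BR12}.
Let $\cK$ be the category of $\aleph_1$-directed posets and monotone maps.
It is a small-injectivity class in the category of posets, so it is accessible and has products.

Let $\theta$ be an uncountable cardinal of countable cofinality.
For $K\in\cK$, the poset obtained by adjoining a new top $\top$ is the $\theta^+$-directed union of the subposets $S\cup\{\top\}$ with $S\subseteq K$ and $|S|\le\theta$.
Hence every $\theta^+$-presentable object of $\cK$ has cardinality at most $\theta$.

If $\cK$ were $\theta^+$-accessible, the poset of countable subsets of $\theta$ would therefore have an $\aleph_1$-directed subset $\{y_\xi\mid\xi<\theta\}$ containing all singletons.
Such a subset is cofinal.
Now write $\theta=\sup_n\theta_n$ with $\theta_n<\theta$, and choose $\alpha_n\in\theta\setminus\bigcup_{\xi<\theta_n}y_\xi$.
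No $y_\xi$ contains every $\alpha_n$, a contradiction.
\end{example}

Theorem~\ref{thm:exact} uses a category with $\mu$-directed colimits whose index of accessibility may exceed $\mu$.
We lowered the index to $\aleph_1$ only in the presence of sparse sets, and we do not know whether such an extra hypothesis is needed.
\begin{openproblem}
Let $\mu$ be uncountable and regular, and let $\lambda>2^{<\mu}$ be weakly inaccessible but not $\mu$-closed.
Must some $\mu$-accessible category have an object of presentability rank $\lambda$?
\end{openproblem}

\section*{Use of generative AI}
The constructions, proofs and text of this article were produced by an AI system (Claude, Anthropic).
They have not been independently refereed.

\end{document}
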